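\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dens}{\operatorname{dens}}
\newcommand{\card}{\operatorname{card}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\eps}{\varepsilon}
\newcommand{\black}{\ $\blacksquare$\bigskip}

\begin{document}

\title{COVERING RENORMED BANACH SPACES BY BALLS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that every separable Banach space and every reflexive Banach space can be
equivalently renormed so that the translates of the closed unit ball along a discrete
subgroup cover the space, each point being covered only finitely many times. In the
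separable case the new norm can be taken rotund and smooth.
\end{abstract}

\section{Introduction and statement of the main results}

All Banach spaces below are real and infinite-dimensional, and a {\it ball} is a closed
ball of positive radius unless we say otherwise. A family of subsets of a Banach space
$X$ is a {\it covering} if its union is $X$. The family is {\it point-finite} if no point
lies in infinitely many of its members, and {\it locally finite} if each point has a
neighborhood that only finitely many members meet.

We are concerned with the following problem. It was posed in this form by Fonf, Levin
and Zanco \cite{FLZ}, and for the spaces $\ell_p(\Gamma)$ it goes back to Klee \cite{Kl}.

\begin{question}
\label{question}
For which Banach spaces is there a point-finite covering by balls?
\end{question}

Two results delimit the problem. The first extends a theorem of Corson \cite{Cor} on
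reflexive spaces.

\begin{theorem} {\rm (\cite{FZ1})}
\label{corson}
If $X$ has a locally finite covering by bounded closed convex sets, then each
infinite-dimensional closed subspace of $X$ contains an isomorphic copy of $c_0$.
\end{theorem}

\begin{theorem} {\rm (\cite{MZ})}
\label{order2}
Every Banach space has a covering by bounded closed convex sets with nonempty interior
in which no three members share a point.
\end{theorem}

The sets in Theorem \ref{order2} have infinitely many different shapes. For balls, the
known positive examples are of two kinds: the tiling of $c_0$ by cubes and its relatives,
and Klee's covering of certain nonseparable spaces $\ell_1(\Gamma)$ by disjoint balls
\cite{Kl} and its relatives. For reflexive spaces the results have been negative. The
separable Hilbert space was treated in \cite{FZ2}, and then came

\begin{theorem} {\rm (\cite{FLZ})}
\label{FLZ}
If the norm of a separable Banach space is uniformly rotund and uniformly smooth, then the
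space has no point-finite covering by balls.
\end{theorem}

De Bernardi \cite{DB} extended this to densities below the continuum, and to open balls in
any density. More recently De Bernardi, Russo and Somaglia \cite{DRS} renormed the
nonseparable spaces $\ell_2(\Gamma)$ with $(\card\Gamma)^{\aleph_0}=\card\Gamma$ so that
they are tiled by the translates of the unit ball along a subgroup. They showed that this
tiling is point-countable. As far as we know, no point-finite covering by balls was known
in any reflexive space, or in any separable space not containing $c_0$, whatever the norm.

One might therefore expect that, as in Theorem \ref{corson}, a point-finite covering by
balls puts strong restrictions on the isomorphic type of a separable space. We show that
it puts none, even if the balls have the same radius and their centers form a group.

Recall that a biorthogonal system $\{x_\lambda,\varphi_\lambda\}$ in $X\times X^*$ is
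{\it fundamental} if the $x_\lambda$ span a dense subspace, and {\it bounded} if
$\sup\|x_\lambda\|\,\|\varphi_\lambda\|<\infty$. It is an {\it M-basis} if it is
fundamental and the $\varphi_\lambda$ separate points. An M-basis is {\it strong} if each
$x$ lies in the closed span of $\{x_\lambda:\varphi_\lambda(x)\neq0\}$.

\begin{theorem} {\rm (Main result)}
\label{main}
Let $X$ be separable or, more generally, let $X$ have a strong M-basis. Then there are an
equivalent norm on $X$, with closed unit ball $B$, and a discrete additive subgroup $D$ of
$X$ such that $\{d+B\}_{d\in D}$ is a point-finite covering of $X$.
\end{theorem}

Every Plichko space has a strong M-basis (see \cite{HMVZ}, Chapter 5). This class contains
the weakly compactly generated spaces, hence the separable and the reflexive ones, and also
the spaces $L^1(\mu)$. Note too that in Theorem \ref{main} the set of points of $D$ within
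distance $1$ of a given point is finite and nonempty. So we obtain

\begin{corollary}
\label{cor}
Every separable space, every reflexive space and every space $L^p(\mu)$, $1\le p<\infty$,
has a point-finite covering by translates of a single bounded symmetric closed convex set
with nonempty interior. In the corresponding norm, each point has a nearest point in the
subgroup $D$, at distance at most $1$.
\end{corollary}

In contrast, for the usual norm of $\ell_2$ no countable set has the property stated in the
last sentence (\cite{FL}, Proposition 2.1). Our second theorem shows that the word
``uniformly'' cannot be removed from Theorem \ref{FLZ}, even for a space isomorphic to
$\ell_2$.

\begin{theorem}
\label{smooth}
If $X$ is separable, the norm in Theorem \ref{main} can be chosen rotund and G\^ateaux
smooth, and Fr\'echet smooth if $X^*$ is separable. It can be arranged at the same time
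that the open unit balls centered at the points of $D$ cover $X$.
\end{theorem}

If the radii are allowed to vary, the method reaches further.

\begin{theorem}
\label{radii}
Suppose that $X$ has a bounded fundamental biorthogonal system, or that $X$ is isomorphic
to a subspace of $\ell_\infty$. Then $X$ has a point-finite covering by balls of some
equivalent norm.
\end{theorem}

This applies to every space with an M-basis \cite{HM}, to all the spaces
$\ell_\infty(\Gamma)$ \cite{DJ}, and to the dual of every separable space. Thus, up to
isomorphism, the answer to Question \ref{question} is ``all of them'' in each of these
classes. We do not know whether that is so for arbitrary Banach spaces, and we do not
characterize the individual norms that admit such coverings. Also, our balls are allowed to
overlap. So we do not settle the problem of Fonf and Lindenstrauss \cite{FL} on tiling a
separable reflexive space by translates of a convex body.

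The proof has two steps. First we cover $X$ by small convex sets $A_i$. By Theorem
\ref{corson} this covering cannot in general be locally finite. However, we can place each
$A_i$ in {\it one} half-space $H_i$ so that, for each $x$, the sets $A_i$ with $x\in H_i$ do
not accumulate at $x$. Then we build a single ball with three sharp tips for each $i$,
pointing along coordinates reserved for $i$. Suitable translates of these tips cover the
relevant part of $A_i$, and the translated balls stay inside $H_i$. Away from $A_i$ these
balls contain only points with a large reserved coordinate. Since a given point has only
finitely many large coordinates, it lies in only finitely many balls.

Some ingredients come from earlier work. The sets in Lemma \ref{slabs} are essentially
those used in \cite{MZ}, which combines a construction from \cite{FPZ} with an idea of
A.~H.~Stone. Pushing each new center along an unused coordinate is Klee's device
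\cite{Kl}; it was applied to subgroups in \cite{DOSZ} and \cite{DRS}. Auxiliary coordinates
also serve to keep tiles thick in Preiss's tiling of $\ell_2$ \cite{Pr}. The smoothing by
a locally finite sum in the proof of Theorem \ref{smooth} is a standard renorming
technique.

\medskip

We write $B_X$ for the closed unit ball of the given norm $\|\cdot\|$, and $\dens X$ for
the density character. Distances refer to $\|\cdot\|$ unless another norm is named.

\section{Proof of the main results}

We shall use a biorthogonal system $\{e_\gamma,f_\gamma\}_{\gamma\in\Gamma}$, with $\Gamma$
infinite, that has the following properties for some $K\ge1$.

\begin{itemize}
\item[(S1)] $\|e_\gamma\|=1$ and $\|f_\gamma\|\le K$ for all $\gamma$, and
$(f_\gamma(x))_\gamma\in c_0(\Gamma)$ for all $x\in X$.
\item[(S2)] There is a set $N\subset B_{X^*}$ with $\card N\le\card\Gamma$ such that
$\|x\|=\sup_{u\in N}|u(x)|$ for all $x\in X$.
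\end{itemize}

\begin{fact}
\label{system}
Such a system exists if $X$ has a bounded fundamental biorthogonal system, or if $X$ is a
subspace of $\ell_\infty$. If $X$ has an M-basis, in particular if $X$ is separable, the
system can be taken to be an M-basis.
\end{fact}

{\bf Proof.}
Normalize a bounded fundamental system so that $\|e_\gamma\|=1$. Then (S1) follows from the
density of the span, and (S2) from $\card\Gamma=\dens X$. Every separable space has a
bounded M-basis \cite{OP}, and so does every space that has an M-basis \cite{HM}.

If $X\subset\ell_\infty$, then (S2) holds with a countable $N$. By the
Josefson--Nissenzweig theorem (\cite{Di}, Chapter XII) there is a weak$^*$ null sequence
$(\varphi_n)$ of norm-one functionals. Suppose that $e_l,f_l$ have been chosen for
$l\le k$, and put $E=\spn\{f_1,\dots,f_k\}$. Then $\dist(\varphi_n,E)>1/3$ for large $n$.
Otherwise the nearest points in $E$ would have a cluster point of norm both at least $2/3$
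and, by weak$^*$ lower semicontinuity, at most $1/3$. Take such an $n$, larger than those
used before, for which $\psi=\sum_{l\le k}\varphi_n(e_l)f_l$ has norm less than $1/(k+1)$.
Choose a unit vector $e_{k+1}\in\bigcap_{l\le k}\ker f_l$ with $\varphi_n(e_{k+1})>1/3$, and
put $f_{k+1}=(\varphi_n-\psi)/\varphi_n(e_{k+1})$. The resulting system satisfies (S1) with
$K=6$. \black

Fix such a system and put
$$\eps=1/100,\qquad \delta=\eps^2/K.$$
Split $\Gamma$ into two sets $J$ and $\Gamma_0$, each of the same cardinality as $\Gamma$.
Let $(u_j)_{j\in J}$ list the elements of $N$, each of them infinitely many times. Define
$$G=\{\pm(f_j+\eps u_j):j\in J\},\qquad p(x)=\sup_{g\in G}g(x).$$
By (S1) and (S2), $\eps\|x\|\le p(x)\le(K+\eps)\|x\|$, so $p$ is an equivalent norm. Moreover
\begin{equation}
\label{small}
p(x)\le\delta\ \Longrightarrow\ \|x\|\le\eps\ \text{ and }\ |f_\gamma(x)|\le\eps
\ \text{ for all }\gamma\in\Gamma.
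\end{equation}
For $g=\pm(f_j+\eps u_j)$ put $j(g)=j$ and $v_g=\pm e_j$, with the same sign. Then
\begin{equation}
\label{almost}
|g(v_g)-1|\le\eps,\qquad |g(e_\gamma)|\le\eps\ \text{ for }\gamma\ne j(g).
\end{equation}

Let $r>0$. We call a family $\{(A_i,z_i,h_i,a_i)\}_{i\in I}$, with
$\card I\le\card\Gamma$, {\it $r$-admissible} if the following conditions hold.

\begin{itemize}
\item[(A1)] $A_i$ is a nonempty convex set, $z_i\in\spn\{e_\gamma\}$, and $p(x-z_i)\le r$
for all $x\in A_i$.
\item[(A2)] $h_i\in G$ and $h_i(z_i)-2r\le a_i<\inf h_i(A_i)$.
\item[(A3)] Each $x\in X$ has a neighborhood that meets $A_i$ for only finitely many of
those $i$ for which $h_i(x)\ge a_i$.
\end{itemize}

Our first goal is to cover $X$ by the sets of an admissible family. We begin by cutting the
complement of a ball into convex pieces. Well-order $G$ by $\prec$. For $g\in G$ and
$m=0,1,2,\dots$ put
$$W_r(g,m)=\Big\{x:\ g'(x)\le r\text{ for all }g'\prec g,\ \
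\frac1{m+1}\le g(x)-r\le\frac1m\Big\},$$
where $1/0=\infty$.

\begin{lemma}
\label{slabs}
{\rm (i)} The union of the convex sets $W_r(g,m)$ is $\{x:p(x)>r\}$.

{\rm (ii)} For each $M$, the family $\{W_r(g,m):g\in G,\ m\le M\}$ is locally finite.

{\rm (iii)} Each $x\in X$ has a neighborhood that meets $W_r(g,m)$ for only finitely many
of those pairs $(g,m)$ for which $g(x)>r$.
\end{lemma}

{\bf Proof.}
For (i), given $x$ with $p(x)>r$, use the first $g$ such that $g(x)>r$. If $g'\prec g$,
the functional $g'$ shows that the $p$-distance between $W_r(g',m)$ and $W_r(g,m)$ is at
least $1/(m+1)$. This gives (ii).

In (iii) we may assume that $p(x)>r$. Let $g_0$ be the first element of $G$ with
$g_0(x)>r$, and choose $s>0$ with $g_0(x)>r+s$. The open set $\{g_0>r+s\}$ misses
$W_r(g,m)$ if $g\succ g_0$, and misses $W_r(g_0,m)$ if $m>1/s$. The pairs with
$g\prec g_0$ do not count, since for them $g(x)\le r$. \black

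The next lemma is the only place where the strong M-basis is used. For separable $X$ it is
trivial: take ${\cal C}_n=\{X\}$, and let $z(n,X)$ run through a dense sequence.

\begin{lemma}
\label{guess}
Let $X$ have a strong M-basis, let $\{e_\gamma,f_\gamma\}$ be fundamental, and let $r>0$.
There are locally finite coverings ${\cal C}_1,{\cal C}_2,\dots$ of $X$ by convex sets, each
with at most $\card\Gamma$ members, and points $z(n,C)\in\spn\{e_\gamma\}$ for
$C\in{\cal C}_n$, with the following property. For each $x\in X$ there are $n$ and
$C\in{\cal C}_n$ such that $p(x-z(n,C))<r$ and some neighborhood of $x$ meets no other
member of ${\cal C}_n$.
\end{lemma}

{\bf Proof.}
Let $\{x_\lambda,\varphi_\lambda\}_{\lambda\in\Lambda}$ be a strong M-basis with
$\|\varphi_\lambda\|=1$. Then $\card\Lambda=\card\Gamma$, and
$(\varphi_\lambda(x))_\lambda\in c_0(\Lambda)$ for all $x$. For a rational $q>0$, a finite
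set $F\subset\Lambda$ and signs $\sigma\in\{-1,1\}^F$ put
$$C(q,F,\sigma)=\{x:\ \sigma_\lambda\varphi_\lambda(x)\ge q\text{ for }\lambda\in F,\ \
|\varphi_\lambda(x)|\le q\text{ for }\lambda\notin F\}.$$
For fixed $q$ these sets cover $X$. They form a locally finite family, because
$\dist(x,C(q,F,\sigma))<q/2$ forces $F\subset\{\lambda:|\varphi_\lambda(x)|>q/2\}$.

For each $F$ choose a sequence $(z_{F,k})_k$ in $\spn\{e_\gamma\}$ whose closure contains
$\spn\{x_\lambda:\lambda\in F\}$. Enumerate the pairs $(q,k)$. If $(q,k)$ is the $n$-th
pair, let ${\cal C}_n$ be the family of the sets $C(q,F,\sigma)$, indexed by $(F,\sigma)$,
and attach the point $z_{F,k}$ to $C(q,F,\sigma)$.

Let $x\in X$ and $F_q=\{\lambda:|\varphi_\lambda(x)|>q\}$. Since the basis is strong, for all
small $q$ the $p$-distance from $x$ to $\spn\{x_\lambda:\lambda\in F_q\}$ is less than $r$.
Take such a rational $q$ that is different from all the numbers $|\varphi_\lambda(x)|$. These
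numbers then stay at a positive distance from $q$. Hence a neighborhood of $x$ meets only
one of the sets $C(q,F,\sigma)$, and for that one $F=F_q$. It remains to choose $k$ with
$p(x-z_{F_q,k})<r$. \black

\begin{proposition}
\label{family}
Under the assumptions of Lemma \ref{guess}, there is an $r$-admissible family whose sets
$A_i$ cover $X$.
\end{proposition}

{\bf Proof.}
A {\it label of length} $n\ge1$ is a list
$$i=\big(C_1,\dots,C_n;\ (g_1,m_1),\dots,(g_{n-1},m_{n-1})\big),$$
where $C_l\in{\cal C}_l$, $g_l\in G$ and the $m_l$ are nonnegative integers. Write
$c_l=z(l,C_l)$, and put $z_i=c_n$ and
$$A_i=\bigcap_{l\le n}C_l\ \cap\ \{x:p(x-c_n)\le r\}\ \cap\
\bigcap_{l<n}\big(c_l+W_r(g_l,m_l)\big).$$
Let $I$ be the set of labels with $A_i\ne\emptyset$. Then $\card I\le\card\Gamma$ and (A1)
holds. Given $x\in X$, choose for every $l$ a set $C_l\in{\cal C}_l$ containing $x$. By
Lemma \ref{guess} there is a least $n$ with $p(x-c_n)\le r$. By Lemma \ref{slabs}(i), $x$
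belongs to $A_i$ for some label $i$ of length $n$. So the sets $A_i$ cover $X$.

If $i$ has length $1$, take any $h_i\in G$ and put $a_i=h_i(z_i)-2r$. If $i$ has length
$n>1$, choose $l=l(i)<n$ for which $m_l$ is {\it largest}, and put $h_i=g_l$. The number
$\inf h_i(A_i)$ is strictly larger than both $h_i(c_l)+r$ and $h_i(z_i)-2r$. Choose $a_i$
strictly between the larger of these two numbers and $\inf h_i(A_i)$. Then (A2) holds, and
\begin{equation}
\label{exact}
h_i(x)\ge a_i\ \Longrightarrow\ g_l(x-c_l)>r\qquad(l=l(i)).
\end{equation}

Suppose that (A3) fails at $x$. Then there is a sequence of distinct labels $i$ along which
$h_i(x)\ge a_i$ and $\dist(x,A_i)\to0$. By Lemma \ref{guess} there are $n_0$,
$C\in{\cal C}_{n_0}$ and a neighborhood $V$ of $x$ such that $V$ meets no other member of
${\cal C}_{n_0}$ and $p(\,\cdot-z(n_0,C))<r$ on $V$. If $i$ has length greater than $n_0$,
then $A_i\subset C_{n_0}\cap\{p(\,\cdot-c_{n_0})>r\}$, so $A_i$ misses $V$. Hence the lengths
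of our labels are bounded.

Since each ${\cal C}_l$ is locally finite, we may pass to a subsequence along which $n$ and
$C_1,\dots,C_n$ are constant. The labels are distinct, so $n>1$, and we may assume that
$l=l(i)$ is constant too. By (\ref{exact}) and Lemma \ref{slabs}(iii), applied at $x-c_l$,
the pair $(g_l,m_l)$ takes only finitely many values. By the choice of $l$, all of
$m_1,\dots,m_{n-1}$ are then bounded. Now Lemma \ref{slabs}(ii) shows that each of the
other pairs takes only finitely many values. This is impossible, because the labels are
distinct. \black

We turn to the subgroup. Let $\{(A_i,z_i,h_i,a_i)\}_{i\in I}$ be any $\delta$-admissible
family. Well-order $I$ so that each element has fewer than $\card I$ predecessors. Choose
inductively pairwise disjoint three-element sets $\Delta_i\subset\Gamma_0$ such that
$$f_t(z_k)=0\qquad(t\in\Delta_i,\ k\le i).$$
This is possible because each $z_k$ is a finite combination of the $e_\gamma$, so at each
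stage fewer than $\card\Gamma_0$ indices are excluded. Put $\Delta=\bigcup_i\Delta_i$. For
$t\in\Delta_i$ define
$$s_i=\sum_{t'\in\Delta_i}f_{t'},\qquad y_t=\frac{3f_t-s_i}{2},\qquad
d_t=z_i+\lambda_tv_{h_i}+e_t,$$
where the scalar $\lambda_t$ is determined by
\begin{equation}
\label{level}
h_i(d_t)=a_i+1.
\end{equation}
By (A1) and (A2), $|a_i-h_i(z_i)|\le2\delta$. So (\ref{almost}) gives $|\lambda_t|<1.1$.
If $\Delta_i=\{t,t',t''\}$, then $y_t=f_t-(f_{t'}+f_{t''})/2$ and $y_t+y_{t'}+y_{t''}=0$.
The vectors $d_t$ form a triangular system: for $t\in\Delta_i$,
\begin{equation}
\label{triangular}
f_t(d_t)=1,\qquad f_t(d_{t'})=0\ \text{ if }\ t'\in\bigcup_{k\le i}\Delta_k,\ t'\ne t.
\end{equation}

Let $D$ be the additive group generated by $\{d_t\}_{t\in\Delta}$. By (\ref{triangular}) the
$d_t$ are linearly independent. The {\it top index} of a nonzero $d=\sum n_td_t\in D$ is
the largest $i$ such that $n_t\neq0$ for some $t\in\Delta_i$. For this $i$ we have
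$f_t(d)=n_t$ for all $t\in\Delta_i$. In particular $\|d\|\ge1/K$, so $D$ is discrete. Put
$$Q=\{x\in X:\ |f_t(x)|\le1/2\ \text{ for all }t\in\Delta\}.$$

\begin{lemma}
\label{group}
{\rm (i)} Let $E$ be an infinite subset of $D$ on which each $f_t$, $t\in\Delta$, is
bounded. Then $E$ contains a sequence $(d^*+w_n)_n$, where $d^*\in D$ and the
$w_n\in D\setminus\{0\}$ have pairwise distinct top indices.

{\rm (ii)} $\{d+Q\}_{d\in D}$ is a locally finite covering of $X$.
\end{lemma}

{\bf Proof.}
(i) If the elements of $E$ have infinitely many top indices, take $d^*=0$. Otherwise
infinitely many of them have the same top index $i$ and, by boundedness, the same
coefficients $n_t$ for $t\in\Delta_i$. Subtract $\sum_{t\in\Delta_i}n_td_t$ from these
elements. We get an infinite set that again satisfies the hypothesis, and whose nonzero
elements have top indices less than $i$. Repeat the argument. Since $I$ is well-ordered,
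the first alternative occurs after finitely many steps.

(ii) If $x\notin Q$, the set of $t\in\Delta$ with $|f_t(x)|>1/2$ is finite. Let $i$ be the
largest index for which $\Delta_i$ meets this set. By (\ref{triangular}), after subtracting
from $x$ an integer combination of the $d_t$, $t\in\Delta_i$, we have $|f_t(x)|\le1/2$ for
all $t\in\bigcup_{k\ge i}\Delta_k$. Again the process stops after finitely many steps.
Thus $X=D+Q$.

Suppose that $\dist(x-d,Q)\to0$ along a sequence of distinct $d\in D$. Each $f_t$,
$t\in\Delta$, is bounded on this sequence, so (i) gives $d^*$ and $w_n$ with
$\dist(x-d^*-w_n,Q)\to0$. There are distinct $t_n\in\Delta$ with $|f_{t_n}(w_n)|\ge1$, and
$f_{t_n}(x-d^*)\to0$ by (S1). Hence $\liminf|f_{t_n}(x-d^*-w_n)|\ge1$, which contradicts
the definition of $Q$. \black

We now define the tips of the new ball. For $t\in\Delta_i$ put
$$P_t=\{x-d_t:\ x\in A_i\cap Q,\ y_t(x)\ge0\}.$$
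This set is convex. Since the three functionals $y_t$, $t\in\Delta_i$, add up to zero,
\begin{equation}
\label{tips}
A_i\cap Q=\bigcup_{t\in\Delta_i}(d_t+P_t).
\end{equation}
Define continuous convex functions on $X$ by
$$\omega_t(b)=\begin{cases}\dist(b,P_t)^2/200&\text{if }P_t\ne\emptyset,\\
1/5&\text{if }P_t=\emptyset,\end{cases}
\qquad\qquad \rho_t=\omega_t-y_t.$$
Finally, put $\mu_i=\inf h_i(A_i)-a_i>0$. The following estimates show that the tips and
their reflections do not interfere with one another. This is the reason for using three
functionals $y_t$ for each $i$ rather than two opposite ones.

\begin{lemma}
\label{estimates}
Let $t\in\Delta_i$ and $b\in P_t$. Then

{\rm (i)} $\|b\|\le3$;

{\rm (ii)} $-h_i(b)\le1-\mu_i$, and $g(b)\le1/10$ for all $g\in G\setminus\{-h_i\}$;

{\rm (iii)} $|s_k(b)|\le1+3\eps$ for all $k\in I$;

{\rm (iv)} $\rho_{t'}(b)\le1$ and $\rho_{t'}(-b)\le1$ for all $t'\in\Delta$.
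\end{lemma}

{\bf Proof.}
Let $x=b+d_t\in A_i$, so that
$$b=(x-z_i)-\lambda_tv_{h_i}-e_t,\qquad p(x-z_i)\le\delta.$$
The functionals $f_\gamma$, $\gamma\in\Gamma_0$, vanish at $v_{h_i}$. So (i) and (iii)
follow from (\ref{small}).

By (\ref{level}), $h_i(b)=h_i(x)-a_i-1$, and this lies in $[\mu_i-1,\,3\delta-1]$. For
$g\neq\pm h_i$, (\ref{almost}) gives $|g(b)|\le\delta+1.1\eps+\eps$. This proves (ii).

Since (i) holds for every tip, $\omega_{t'}\le1/5$ on $3B_X$ for all $t'$. If $t'\ne t$, then
$|y_{t'}(b)|\le2\eps+1/2$, and so $\rho_{t'}(\pm b)<1$. For $t'=t$ we have
$y_t(b)=y_t(x)-1$, where $y_t(x)=y_t(x-z_i)\in[0,2\eps]$. As $\omega_t(b)=0$, we get
$\rho_t(b)\le1$. Also $\rho_t(-b)\le1/5+2\eps-1<0$. \black

The next proposition is the heart of the argument.

\begin{proposition}
\label{finite}
Let $(\eta_t)\in c_0(\Delta)$. Let $B=-B$ be a subset of $X$ such that every $b\in B$
satisfies
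\begin{equation}
\label{outer}
p(b)\le1,\qquad |s_i(b)|\le3/2\ \ (i\in I),\qquad \rho_t(b)\le1+\eta_t\ \ (t\in\Delta).
\end{equation}
Then $\{d+B\}_{d\in D}$ is point-finite. Moreover, $d_t+B\subset\{h_i\ge a_i\}$ for
$t\in\Delta_i$.
\end{proposition}

{\bf Proof.}
The last assertion follows from (\ref{level}), since $h_i\ge-1$ on $B$.

Suppose that $x\in d+B$ for infinitely many $d\in D$. These $d$ form a bounded set. By Lemma
\ref{group}(i), after translating $x$ by an element of $D$, we have
$$b_n:=x-w_n\in B,$$
where the $w_n\in D\setminus\{0\}$ have distinct top indices $i_n$. By (S1), the numbers
$f_t(x)$, $y_t(x)$ and $\eta_t$, for $t\in\Delta_{i_n}$, tend to $0$ as $n\to\infty$.

Since $B$ is symmetric and $\omega_t\ge0$, (\ref{outer}) gives $|y_t|\le1+\eta_t$ on $B$. The
numbers $f_t(w_n)$, $t\in\Delta_{i_n}$, are integers, not all zero. Let $s=s_{i_n}(w_n)$ be
their sum. For large $n$ we have $|s|<2$ and $|2y_t(w_n)|<3$, that is,
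$$|s|\le1,\qquad |3f_t(w_n)-s|\le2\quad(t\in\Delta_{i_n}).$$
The case $s=0$ would force all three integers to vanish. So $s=\pm1$, one of the three
integers equals $s$, and the other two are $0$. Passing to a subsequence, and changing the
signs of $x$ and of the $w_n$ if necessary, we may assume that $s=1$ for all $n$. Thus
$$w_n=d_{t_n}+w_n',$$
where $t_n\in\Delta_{i_n}$ and $w_n'\in D$ is zero or has top index less than $i_n$.

By (\ref{triangular}), $y_{t_n}(b_n)=y_{t_n}(x)-1$. Therefore
$$0\le\omega_{t_n}(b_n)=\rho_{t_n}(b_n)+y_{t_n}(b_n)\le\eta_{t_n}+y_{t_n}(x)\to0.$$
So $P_{t_n}\ne\emptyset$ for large $n$, and $\dist(b_n,P_{t_n})\to0$. Since
$b_n+d_{t_n}=x-w_n'$, it follows from (\ref{tips}) that
$$\dist(x-w_n',\,A_{i_n}\cap Q)\to0.$$
By Lemma \ref{group}(ii), $w_n'$ takes only finitely many values, and we may assume that it
is a constant $w'$. Then the point $x'=x-w'$ satisfies $\dist(x',A_{i_n})\to0$. It also
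belongs to $d_{t_n}+B$, so $h_{i_n}(x')\ge a_{i_n}$ for all $n$. This contradicts (A3).
\black

Let $B_0$ be the set of all $b\in X$ such that $b$ and $-b$ both satisfy (\ref{outer}) with
$\eta_t=0$ for all $t$. It is closed, convex and symmetric, and it is contained in
$100B_X$. If $\|b\|\le1/(4K)$, then $p(b)<1$, $|s_i(b)|\le3/4$ and
$\rho_t(\pm b)\le1/5+1/2$, so $b\in B_0$. Thus $B_0$ is the unit ball of an equivalent
norm. By Lemma \ref{estimates}, it contains every $P_t$.

\bigskip

{\bf Proof of Theorem \ref{main}.}
By Fact \ref{system} we may take $\{e_\gamma,f_\gamma\}$ to be an M-basis. Proposition
\ref{family} gives a $\delta$-admissible family whose sets cover $X$. Let $D$ and $B=B_0$
be constructed from this family. By (\ref{tips}), $Q\subset D+B$. Hence $X=D+Q=D+B$ by
Lemma \ref{group}(ii). The covering is point-finite by Proposition \ref{finite}. \black

{\bf Proof of Theorem \ref{smooth}.}
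We start from an equivalent norm $\|\cdot\|$ whose dual norm is rotund, and locally
uniformly rotund if $X^*$ is separable (\cite{DGZ}, Chapter II). For a nonempty convex set
$P$, every subgradient at $b$ of the convex function $\dist(\cdot,P)^2$ has norm
$2\dist(b,P)$. By rotundity of the dual norm the subgradient is unique, so the function is
G\^ateaux differentiable. Its derivative is norm-to-weak$^*$ continuous and has continuous
norm. So if the dual norm is locally uniformly rotund, the function is of class $C^1$. This
applies to $\|\cdot\|^2$ and to all the $\rho_t$.

Let $\{e_\gamma,f_\gamma\}$ be an M-basis as in Fact \ref{system}, with
$\Gamma=\{1,2,\dots\}$. Put
$$R(b)=\sum_\gamma2^{-\gamma}f_\gamma(b)^2,\qquad
R_j(b)=\sum_{\gamma\ne j}2^{-\gamma}f_\gamma(b)^2.$$
Bounded sets are totally bounded for the norm $R^{1/2}$.

Take a $(\delta/3)$-admissible family whose sets cover $X$. For each $i$ there are finitely
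many points $z\in\spn\{e_\gamma\}$, each within $p$-distance $\delta/3$ of a point of $A_i$,
such that the convex sets $\{x\in A_i:R(x-z)\le\mu_i\}$ cover $A_i$. Replace $A_i$ and
$z_i$ by the nonempty ones among these sets and the corresponding points $z$, keeping
$h_i$ and $a_i$. The new family is $\delta$-admissible, and the numbers $\mu_i$ do not
decrease. So we may assume that $R(x-z_i)\le\mu_i$ for all $x\in A_i$. When choosing
$\Delta_i$ we may also require that $2^{-t}\le\mu_i$ for $t\in\Delta_i$. Since $R_j^{1/2}$ is
a seminorm that vanishes at $e_j$, we then have
\begin{equation}
\label{flat}
R_{j(h_i)}(b)\le4\mu_i\qquad(t\in\Delta_i,\ b\in P_t).
\end{equation}

Let $O=\{b:\|b\|<5\}$ and $\theta=1/(100K^2)$, so that $\theta R\le1/4$ on $O$. Let $\Psi$
be the family of the following convex functions of $b$:
$$\begin{array}{ll}
\|b\|^2-10+\theta R(b),&\\[2pt]
2g(b)-1+\theta R_{j(g)}(b)&(g\in G),\\[2pt]
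\pm4s_i(b)-5+\theta R(b)&(i\in I),\\[2pt]
2t\,(\rho_t(\pm b)-1)-1+\theta R(b)\qquad&(t\in\Delta).
\end{array}$$
Define
$$\Phi(b)=\sum_{\psi\in\Psi}\max\{\psi(b),0\}^2\quad(b\in O),\qquad
B=\{b\in O:\Phi(b)\le1\}.$$

Each point of $O$ has a neighborhood on which all but finitely many of the $|f_\gamma|$ are
less than $1/10$. On $O$ we also have $|\eps u_j|\le1/20$ and $\omega_t\le64/200$. Hence all
but finitely many $\psi\in\Psi$ are negative on that neighborhood, and the sum is locally
finite. So $\Phi$ is even, convex, continuous and G\^ateaux differentiable, and it is $C^1$
if $X^*$ is separable. Also $\Phi(0)=0$.

Every $\psi\in\Psi$ is at most $1$ on $B$. It follows that $B\subset4B_X$, and that the
points of $B$ satisfy (\ref{outer}) with $\eta_t=1/t$. So $B$ is the closed unit ball of an
equivalent norm, with unit sphere $\{\Phi=1\}$, and $\{d+B\}_{d\in D}$ is point-finite by
Proposition \ref{finite}.

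Let $t\in\Delta_i$ and $b\in P_t$. By Lemma \ref{estimates}, every $\psi\in\Psi$ is negative
at $b$, except possibly the one that corresponds to $g=-h_i$. By (\ref{flat}), that one is at
most $1-2\mu_i+4\theta\mu_i<1$. Thus $\Phi(b)<1$, and $P_t$ lies in the interior of $B$. By
(\ref{tips}) and Lemma \ref{group}(ii), the open unit balls centered at the points of $D$
cover $X$.

At a point $b$ of the new sphere, every supporting functional of $B$ is a multiple of
$\Phi'(b)$. So the new norm is G\^ateaux smooth. Since $\Phi'(b)(b)\ge1$, the implicit
function theorem shows that it is Fr\'echet smooth when $\Phi$ is $C^1$.

Finally, suppose that $\Phi=1$ on a segment $[b-v,b+v]$ with $v\ne0$. Then each term of the
sum is affine on this segment. Choose $\psi\in\Psi$ with $\psi(b)>0$, and shorten the segment
so that $\psi>0$ on it. As $\psi$ is convex and $\psi^2$ is affine there, $\psi$ is constant
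on the segment. Now $\psi$ is the sum of a convex function and one of the quadratic forms
$\theta R$, $\theta R_{j(g)}$, so that form vanishes at $v$. If $R(v)=0$, then $v=0$. If
$R_{j(g)}(v)=0$, then $v$ is a multiple of $v_g$; the constancy of $\psi$ gives $g(v)=0$, and
again $v=0$. This contradiction shows that the new norm is rotund. \black

{\bf Proof of Theorem \ref{radii}.}
After an equivalent renorming, Fact \ref{system} gives a system satisfying (S1) and (S2).
Put $r=\delta/2$. Let $I$ be the set of pairs $i=(g,m)$ for which
$$A_i=W_r(g,m)\cap\{p\le2r\}$$
is nonempty. Put $z_i=0$, $h_i=g$ and $a_i=r+1/(2m+2)$. By Lemma \ref{slabs} this family is
$\delta$-admissible, and its sets cover $\{r<p\le2r\}$. They are contained in $Q$ by
(\ref{small}).

Let ${\cal B}=\{d_t+B_0\}_{t\in\Delta}$. By (\ref{tips}) and Proposition \ref{finite}, this
family is point-finite, it covers $\{r<p\le2r\}$, and its members miss $\{p\le r\}$. Take
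all the balls $2^n(d_t+B_0)$, with $t\in\Delta$ and $n=0,1,2,\dots$, together with one
multiple of $B_0$ that contains $\{p\le r\}$. These balls cover $X$. A point $x$ lies in only
finitely many of them for each $n$, and in none of those with $2^nr\ge p(x)$. So the
covering is point-finite. \black

\end{document}
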